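\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{{\cal A}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\fall}[2]{\langle{#1}\rangle_{#2}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{The Factorial Form of the Characteristic Polynomial\\ Is Almost Always Unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic polynomial of a subspace arrangement embedded in the braid arrangement has nonnegative coefficients in the basis of falling factorials. For graphic arrangements, a problem going back to Read asks whether these coefficients are unimodal. We prove that they are for almost all graphs. More generally, they are unimodal with probability tending to one when each subspace of the $r$-equal arrangement is kept independently with any probability $p=p(n)$ bounded away from $1$. They are even strictly log-concave from a point to the left of the peak onward. The problem for all graphs remains open.
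\end{abstract}

\section{Introduction and Background}

By an {\it arrangement\/} we mean a finite collection $\cA$ of proper linear subspaces of $\bbR^n$. Their intersections, under reverse inclusion, form a lattice $L(\cA)$ with M\"obius function $\mu$, and the {\it characteristic polynomial\/} is
$$\chi(\cA,t)=\sum_{X\in L(\cA)}\mu(\bbR^n,X)\,t^{\dim X}.$$
Let $G$ be an {\it $r$-graph\/} on $[n]=\{1,\ldots,n\}$, that is, a set of $r$-element subsets called edges. Each edge $\{i_1,\ldots,i_r\}$ gives a subspace $x_{i_1}=\cdots=x_{i_r}$, and these subspaces form an arrangement $\cA_G$ embedded in the braid arrangement $\cA_n$. The complete $r$-graph gives the $r$-equal arrangement. When $r=2$, $\chi(\cA_G,t)$ is the chromatic polynomial of $G$.

Blass and Sagan~\cite{BS} showed that $\chi(\cA_G,t)$ counts the lattice points of a cube which avoid the arrangement. Sorting the points by their pattern of equal coordinates gives the {\it factorial form\/}
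\begin{equation}\label{form}
\chi(\cA_G,t)=\sum_{k=1}^n a_k\fall{t}{k},\qquad \fall tk=t(t-1)\cdots(t-k+1).
\end{equation}
Here $a_k$ is the number of {\it proper\/} partitions of $[n]$ into $k$ blocks, meaning those in which no block contains an edge. They used the vanishing of the first few $a_k$ to explain partial factorizations of $\chi$. Our subject is the shape of the rest of the sequence.

The problem of whether the coefficients of a chromatic polynomial first rise and then fall goes back to Read~\cite{Rea}. For the basis of powers of $t$ it was settled by Huh~\cite{Huh}. For the basis in~(\ref{form}) it is open; see Chv\'atal~\cite{Chv}, who proved that an initial segment is nondecreasing, and Brenti~\cite{Bre}.

The usual method is to prove that $\sum a_kz^k$ has only real zeros. This works for edgeless graphs~\cite{Har}, graphs with no three independent vertices~\cite{HL}, chordal graphs~\cite{Bre}, and cycles~\cite{GT}, among others. In general the zeros need not be real~\cite{BRW}, and the $a_k$ need not even be log-concave. Indeed, for fixed $k$ the number $a_k$ is within constant factors of $\chi(\cA_G,k)$ when $n$ is large, and Seymour~\cite{Sey} found graphs for which $\chi(5)\chi(7)/\chi(6)^2$ is arbitrarily large.

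We prove unimodality for random $G$. The main difficulty is the precision required. The $a_k$ are not concentrated about their means, while the ratio $a_{k+1}/a_k$ changes by only about $1/n$ at each step near the peak. We first obtain a much coarser estimate. We then sharpen it by showing that the error is essentially a polynomial of low degree in the numbers of blocks of each size.

\section{Random Arrangements Embedded in $\cA_n$}

Fix an integer $r\ge2$ and a real number $p_0<1$, and let $0\le p=p(n)\le p_0$. Let $G$ contain each of the $N=\binom nr$ possible edges independently with probability $p$. Put $q=1-p$, $\ell=\log n$, $\ep=1/(10r^2)$, and
$$s=\ell^{\ep}\min\{\ell,(\ell/p)^{1/r}\},\qquad K=\lceil n/s\rceil,$$
where the minimum is $\ell$ if $p=0$. Note that $K=o(n)$. All asymptotic estimates will be uniform in everything except $r$ and $p_0$, and $c$ denotes a positive constant which may change from line to line.

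\begin{thm}\label{main}
With probability tending to $1$, the coefficients in~(\ref{form}) have the following properties.
\begin{enumerate}
\item[(a)] For $1\le k\le K$ we have $a_{k+1}\ge2a_k$.
\item[(b)] For $K\le k<n$ we have $0<a_{k-1}a_{k+1}\le\left(1-\frac1{2k}\right)a_k^2$.
\item[(c)] For $K\le k<n$ we have
$$\frac{a_{k+1}}{a_k}=\left(1+O(n^{-1+o(1)})\right)\frac{\bbE a_{k+1}}{\bbE a_k}.$$
\end{enumerate}
Consequently $a_1,\ldots,a_n$ is unimodal and attains its maximum at most twice. Its peak is within $n^{o(1)}$ of the peak of $\bbE a_1,\ldots,\bbE a_n$.
\end{thm}

Taking $r=2$ and $p=1/2$ gives a positive answer to Read's problem for almost all graphs. To illustrate the two sequences in (c), let $r=2$ and $n=4$. The expected coefficients are $q^6,\ 4q^3+3q^2,\ 6q,\ 1$. If $G$ happens to be a $4$-cycle, the actual ones are $0,1,2,1$.

Part (a) is a double count, and we prove it now.

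\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $h=\lfloor s/7\rfloor$. In a partition with $k\le K$ blocks, the blocks of size at least $3h$ cover at least $n/2$ elements. A block of size $b\ge3h$ has $\binom bh\ge3^{h-1}b/h$ subsets of size $h$. By detaching one such subset, we obtain from each proper partition with $k$ blocks at least $3^{h-1}n/(2h)$ different proper partitions with $k+1$ blocks.

To reverse the operation one must merge two blocks, each of size at least $h$, whose union contains no edge. There are at most $n^2$ choices. If $s=\ell^{1+\ep}$, then $3^h$ exceeds every power of $n$ and we are done.

Otherwise $ph^r\ge c\ell^{1+r\ep}$. Fix a family of disjoint $h$-sets and $n$ pairs of its members. For each pair, at least $ch^r$ of the $r$-sets lie in its union and meet both members, and different pairs give different $r$-sets. So the probability that none of the $n$ unions contains an edge is at most $\exp(-cn\ell^{1+r\ep})$. The family and the pairs can be chosen in at most $(n+1)^nn^{2n}$ ways. Hence, with probability tending to $1$, every partition admits fewer than $n$ merges of the required kind. Then $a_{k+1}\ge 3^{h-1}a_k/(2h)\ge2a_k$.
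\end{proof}

For the other parts we set
$$D=\lceil s\ell^{\ep}\rceil,\qquad Q=D+pD^r.$$
The definitions give $D\ge\ell^{1/r}$ and $pD^r=O(\ell^{1+1/(5r)})$. So for large $n$
\begin{equation}\label{par}
D\le\ell^{1.1},\qquad \ell^{1+2\ep}\le Q=O(\ell^{1.1}),\qquad pD^{r-1}=o(\ell).
\end{equation}

\section{The Expected Coefficients}

Let $M(\pi)$ be the number of $r$-sets which lie inside a block of the partition $\pi$. Then $\pi$ is proper with probability $q^{M(\pi)}$. If no block has more than $D$ elements, the {\it profile\/} of $\pi$ is $x=(x_2,\ldots,x_D)$, where $x_b$ is the number of blocks of size $b$. The profiles are exactly the nonnegative integer vectors with $\sum bx_b\le n$. On them $M$ is the linear function $M(x)=\sum\binom br x_b$.

Suppose $w_1,\ldots,w_E$ is a positive log-concave sequence, and let $Z_k(m)$ be the coefficient of $z^m$ in $(\sum w_bz^b)^k$. Convolution preserves log-concavity, so $Z_k(m)$ is log-concave in $m$ with no internal zeros. Part (i) of the next lemma is an instance of the total positivity of convolutions studied by Karlin and Proschan~\cite{KP}. Part (ii) rests on a theorem of Efron~\cite{Efr}: for independent integer random variables with log-concave distributions, the joint law given the sum is stochastically increasing in the sum.

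\begin{lem}\label{conv}
(i) For $k\ge2$ we have $Z_{k-1}(n)Z_{k+1}(n)\le Z_k(n)^2$.

(ii) Let $k<n\le kE$. Give each composition $(b_1,\ldots,b_k)$ of $n$ probability proportional to $\prod w_{b_i}$, and do likewise for $k+1$ parts. The two random compositions can be coupled so that they differ in at most $E$ of the first $k$ places.
\end{lem}

\begin{proof}
For $a,b\ge1$, log-concavity gives
$$Z_{k-1}(n-a-b)Z_{k-1}(n)\le Z_{k-1}(n-a)Z_{k-1}(n-b).$$
Multiplying by $w_aw_b$ and summing proves (i).

For (ii), condition on the last part $b\le E$ of the longer composition. Its other parts form a random composition of $n-b$ with the same weights. By Efron's theorem this can be coupled to lie coordinatewise below the random composition of $n$ into $k$ parts. The two then differ in at most $b$ places.
\end{proof}

Call $\tau>0$ {\it admissible\/} if $|\log(\tau/q)|\le n^{-1/2}$. In that case $w_b=\tau^{\binom br}/b!$ is log-concave for $1\le b\le D$. For $K-1\le k\le n$ let
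$$B_k(\tau)=\sum_\pi\tau^{M(\pi)}=\frac{n!}{k!}Z_k(n),$$
where $\pi$ runs over the partitions into $k$ blocks of size at most $D$. Let $\bbP_k^\tau$ and $\bbE_k^\tau$ refer to the distribution in which $\pi$ has probability $\tau^{M(\pi)}/B_k(\tau)$. Its block sizes, in random order, form the random composition of the lemma. Hence
\begin{equation}\label{lc}
B_{k-1}(\tau)B_{k+1}(\tau)\le\frac k{k+1}B_k(\tau)^2,
\end{equation}
and the profiles $x,x'$ under $\bbP_k^\tau$ and $\bbP_{k+1}^\tau$ can be coupled so that
\begin{equation}\label{coup}
\|x-x'\|_1\le3D.
\end{equation}

Let $\bar x^k=\bbE_k^qx$ be the mean profile. By~(\ref{coup}) we have $\|\bar x^{k+1}-\bar x^k\|_1\le3D$. Call a partition with $k$ blocks {\it exceptional\/} if it has a block larger than $D$, or if its profile satisfies $\|x-\bar x^k\|_\infty>\ell^2\sqrt n$.

\begin{lem}\label{exc}
Let $K-1\le k\le n$.
\begin{enumerate}
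\item[(i)] The $\bbP_k^q$-probability of being exceptional is at most $e^{-\ell^3}$.
\item[(ii)] The sum of $q^{M(\pi)}$ over all exceptional $\pi$ with $k$ blocks is at most $e^{-cQ}B_k(q)$.
\item[(iii)] If $r=2$ then $M(\bar x^k)=O(ns)$.
\end{enumerate}
\end{lem}

\begin{proof}
By log-concavity there is $\lambda>0$ such that $Z_k(m)\lambda^m$ is largest at $m=n$. Choose $k$ independent sizes with probabilities proportional to $w_b\lambda^b$. Their sum is $n$ with probability at least $1/(kD)$, and conditioning on this event gives the block sizes under $\bbP_k^q$. Before conditioning each $x_b$ is binomial. By Hoeffding's inequality it is within $\ell^2\sqrt n/3$ of its mean except with probability $2e^{-2\ell^4/9}$. So after conditioning, all the $x_b$ are that close to these means except with probability $e^{-\ell^3}$. The coordinates of $\bar x^k$ are then within $\ell^2\sqrt n/3+1$ of them as well, and (i) follows.

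Now allow all block sizes, so that $E=n$. One part has size $b$ with probability $f(b)$ proportional to $w_bZ_{k-1}(n-b)$. This distribution is log-concave with mean $n/k$, so it has a mode $m\le2n/k\le3s$. Since $f(b)/w_b$ is log-concave and $f(m+1)\le f(m)$, we have
$$f(b+1)\le\frac{m+1}{b+1}\,q^{\binom b{r-1}-\binom m{r-1}}f(b)\qquad(b\ge m).$$
As $m=o(D)$, the factor on the right is at most $\exp(-1-cpD^{r-1})$ for $b\ge D/2$. Thus $f(b)\le e^{-cQ}$ for $b>D$. Since $Q/\ell\to\infty$, a union bound together with (i) gives (ii).

The factor is at most $1/2$ for $b>2m$, so $f$ has second moment $O((n/k)^2)$. When $r=2$ the mean of $M$ is therefore $O(n^2/k)=O(ns)$. Conditioning on the absence of blocks larger than $D$, an event of probability $1-o(1)$, gives (iii).
\end{proof}

\section{Partitions with a Given Profile}

Let $\psi(x)$ be the proportion of the partitions with profile $x$ which are proper. Write $\gamma=p/q$, let $|G|$ be the number of edges, and define
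$$R(M)=\frac{|G|-pN}{qN}\,M+\frac{\gamma M^2}{2N},\qquad
\phi(x)=\psi(x)\,q^{-M(x)}e^{R(M(x))}.$$
We shall see that $\phi$ is close to $1$ and varies very slowly. The factor $e^R$ removes the effect of the number of edges. Both this idea and the orthogonal expansion used below come from Janson's work on spanning subgraphs of random graphs~\cite{Jan}.

By Chebyshev's inequality, the event
\begin{equation}\label{edges}
\bigl||G|-pN\bigr|\le\sqrt{\ell pN}
\end{equation}
has probability tending to $1$. On this event, for complex $M$ with $|M|\le3nD^{r-1}$,
\begin{equation}\label{Rbd}
|R(M)|=O(\ell+p|M|^2/N)=O(\ell^{1.1}).
\end{equation}
Here we used that $p|M|^2/N$ is $O(pD^2)$ if $r=2$ and $o(1)$ if $r\ge3$.

Let $\rho$ be a partition of $[n]$ whose nonsingleton blocks have sizes $i_1,\ldots,i_m$, and put $v=v(\rho)=i_1+\cdots+i_m$. Let $P_x(\rho)$ be the probability that $\rho$ refines a uniformly random partition with profile $x$. Then $P_x(\rho)=W_x(\rho)/\fall nv$. Here $W_x(\rho)$ counts the injections of those $v$ elements into a fixed disjoint union of sets, $x_b$ of them of size $b$, which send each block of $\rho$ into a single set.

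Classify the injections by which blocks share a target and by the sizes of the targets. This shows that
\begin{equation}\label{poly}
W_x(\rho)=\sum_{m_2+\cdots+m_D\le m}C_{m_2,\ldots,m_D}\prod_b\fall{x_b}{m_b}
\end{equation}
with nonnegative coefficients which do not depend on $x$. We use~(\ref{poly}) to define $P_x(\rho)$ for all complex $x$. For any nonnegative integer vector $y$, dropping the condition that different blocks have disjoint images gives
\begin{equation}\label{Wbd}
0\le W_y(\rho)\le\prod_{j=1}^mS_{i_j}(y),\qquad S_i(y)=\sum_by_b\fall bi.
\end{equation}

Finally let $c_g(\rho)=\sum_Hg^{|H|}$, the sum being over all $r$-graphs $H$ on $[n]$ whose connected components are the blocks of $\rho$. Put $J=\lceil\ell^3\rceil$.

\begin{lem}\label{sum}
Let $0\le g\le2\gamma$, and let $y$ be a nonnegative integer vector with $\sum by_b\le3n$. Then
$$\sum_\rho c_g(\rho)P_y(\rho)^2\le(1+n^{-1+o(1)})\exp(gM(y)^2/N).$$
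The terms with $v(\rho)>J$ contribute at most $e^{-J/2}$.
\end{lem}

\begin{proof}
We have $c_g(\rho)=\prod_jc_{i_j}$, where $c_i$ is the sum of $g^{|H|}$ over the connected $r$-graphs on $i$ labeled vertices. Put $u_i=c_iS_i(y)^2/(i!\,n^i)$ for $i\ge2$; this vanishes for $i>D$. There are $\fall nv/\prod i_j!$ sequences of disjoint sets with sizes $i_1,\ldots,i_m$. So by~(\ref{Wbd}) our sum is at most
\begin{equation}\label{gas}
\sum_{m\ge0}\frac1{m!}\sum_{\substack{i_1,\ldots,i_m\ge2\\ v\le n}}\frac{n^v}{\fall nv}\,u_{i_1}\cdots u_{i_m}.
\end{equation}

For $i\le D$, (\ref{par}) gives $c_i\le(1+g)^{\binom ir}\le\exp(igD^{r-1})=(n^{o(1)})^i$. Also $S_i(y)\le3nD^{i-1}$. Therefore
$$\sum_{i\ge3}e^{2i}u_i\le9n^2\sum_{i\ge3}(n^{-1+o(1)})^i=n^{-1+o(1)}.$$
If $r\ge3$ then $u_2=0$. If $r=2$ then $u_2=2gM(y)^2/n^2$. In both cases $u_2\le gM(y)^2/N=O(\ell^{1.1})$.

For $v\le J$ we have $n^v/\fall nv\le e^{J^2/n}$, so these terms of~(\ref{gas}) total at most $\exp(J^2/n+\sum u_i)$. For $v>J$ we have $n^v/\fall nv\le e^v\le e^{2v-J}$, so these terms total at most $\exp(-J+\sum e^{2i}u_i)\le e^{-J/2}$.
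\end{proof}

Our first estimate concerns one profile at a time.

\begin{prop}\label{point}
For each profile $x$, with probability at least $1-n^{-0.4+o(1)}$ we have $\phi(x)=1+O(n^{-0.3})$.
\end{prop}

\begin{proof}
Let $M=M(x)$, $\delta=M/(qN)$ and $Y=e^{\delta|G|}\psi(x)$. Then $\delta$, $M\delta^2$ and $N\delta^3$ are all at most $n^{-1+o(1)}$. Put
$$\Lambda(\delta)=\log(q+pe^\delta)=p\delta+pq\delta^2/2+O(\delta^3).$$
By independence of the edges, $\bbE Y=q^Me^{(N-M)\Lambda(\delta)}$.

Take two independent uniform partitions with profile $x$. Let $I$ be the number of $r$-sets which lie inside a block of both, and let $g=\gamma e^{2\delta}$. Then
$$\bbE Y^2=q^{2M}e^{(N-2M)\Lambda(2\delta)}\,\bbE(1+g)^I.$$
Expanding the power gives $\bbE(1+g)^I=\sum_\rho c_g(\rho)P_x(\rho)^2$. So Lemma~\ref{sum} yields
$$\log\frac{\bbE Y^2}{(\bbE Y)^2}\le Npq\delta^2-2Mp\delta+\frac{\gamma M^2}N+n^{-1+o(1)}.$$
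The first three terms on the right add up to zero by the choice of $\delta$. By Chebyshev's inequality, $|Y/\bbE Y-1|\le n^{-0.3}$ with the stated probability. It remains to note that
$$\log\bbE Y-\delta|G|=M\log q-R(M)+O(n^{-1+o(1)}).\qedhere$$
\end{proof}

An error of $n^{-0.3}$ is far larger than the margin of about $1/k$ in~(\ref{lc}). The next result shows that nearby profiles have almost the same error. Passing from bounds on the values of a low-degree polynomial to bounds on its derivatives is a familiar device; see~\cite{CGTV} for its use with random matrices. Put $w=\lceil n^{0.8}\rceil$.

\begin{prop}\label{smooth}
With probability tending to $1$, the following holds for every $k$ with $K-1\le k\le n$. If the profiles $x,x'$ are within $w$ of $\bar x^k$ in each coordinate, then
$$\phi(x)=1+o(1)\qquad\mbox{and}\qquad|\phi(x)-\phi(x')|\le n^{-1.05}\|x-x'\|_1.$$
\end{prop}

\begin{proof}
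We first replace $\phi$ by an entire function. For an $r$-set $A$ let $\zeta_A=-1$ if $A\in G$ and $\zeta_A=\gamma$ otherwise. These variables are independent, with mean $0$ and variance $\gamma$. The indicator that $\pi$ is proper equals $q^{M(\pi)}\prod(1+\zeta_A)$, where $A$ runs over the $r$-sets inside blocks of $\pi$. Expanding and averaging over $\pi$ gives
$$\psi(x)q^{-M(x)}=\sum_\rho\xi_\rho P_x(\rho).$$
Here $\xi_\rho$ is the sum of $\prod_{A\in H}\zeta_A$ over the $H$ whose components are the blocks of $\rho$. The $\xi_\rho$ are orthogonal, and $\bbE\xi_\rho^2=c_\gamma(\rho)$. Define
$$F(x)=\sum_{v(\rho)\le J}\xi_\rho P_x(\rho),\qquad \Phi(x)=F(x)e^{R(M(x))}-1.$$
Thus $F$ is a random polynomial of degree at most $J$.

By Lemma~\ref{sum}, the omitted part of the expansion has second moment at most $e^{-J/2}$ at each profile. There are at most $(n+1)^D=\exp(O(\ell^{2.1}))$ profiles. So with probability tending to $1$ the omitted part is at most $e^{-J/8}$ at all of them, and~(\ref{edges}) holds. Then~(\ref{Rbd}) shows that
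\begin{equation}\label{ent}
\phi(x)=1+\Phi(x)+O(n^{-3})\quad\mbox{for every profile $x$.}
\end{equation}

Next fix an index $k_0$ and let $d=\lceil\sqrt\ell\,\rceil$. Define
$$z_b=\lfloor(1-dDw/n)\,\bar x_b^{k_0}\rfloor.$$
Since $\sum bz_b\le n-dDw$, the point $z+w\alpha$ is a profile whenever $\alpha$ is a nonnegative integer vector whose sum $|\alpha|$ is at most $d$. There are at most $D^d=n^{o(1)}$ such $\alpha$. By Proposition~\ref{point} and~(\ref{ent}), outside a further event of probability $n^{-0.4+o(1)}$ we have
\begin{equation}\label{grid}
\Phi(z+w\alpha)=O(n^{-0.3})\qquad(|\alpha|\le d).
\end{equation}

We also need a crude bound on the complex polydisc $\|x-z\|_\infty\le n/D^2$. Let $y_b=z_b+\lceil n/D^2\rceil+2J$, so that $\sum by_b\le3n$. On the polydisc, $|\fall{x_b}m|\le\fall{y_b}m$ for $m\le J$. Hence~(\ref{poly}) gives $|P_x(\rho)|\le P_y(\rho)$ when $v(\rho)\le J$, and Lemma~\ref{sum} gives
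$$\bbE|F(x)|^2\le\exp(O(\ell^{1.1})).$$
Regard $F(z+nu/D^2)$ as a polynomial in $u$ and average over the torus $|u_b|=1$. By Parseval's identity, the same bound holds for the expected sum of the squares of its coefficients. It has at most $(J+1)^D$ coefficients. So Markov's inequality, the Cauchy--Schwarz inequality and~(\ref{Rbd}) show that, outside a further event of probability $1/n$,
\begin{equation}\label{crude}
|\Phi(x)|\le\exp(\ell^{1.2})\qquad(\|x-z\|_\infty\le n/D^2).
\end{equation}

Let $T$ be the Taylor polynomial of $\Phi$ at $z$ of total degree $d$. Suppose $\|x-z\|_\infty\le3w\ell^2$. This radius is smaller than the one in~(\ref{crude}) by a factor of at least $n^{0.19}$. Cauchy's estimates on the complex line through $z$ and $x$ therefore give
$$|\Phi(x)-T(x)|\le2\exp(\ell^{1.2})\,n^{-0.19d}\le1/n.$$
In particular $T$ also satisfies~(\ref{grid}). Now apply Newton's formula
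$$T(z+wu)=\sum_{|\alpha|\le d}(\Delta^\alpha T)(z)\prod_b\binom{u_b}{\alpha_b},$$
in which the forward differences have step $w$. Each difference involves only points of the grid in~(\ref{grid}), so it is $O(2^dn^{-0.3})$. For complex $u$ with $\|u\|_\infty\le3\ell^2$, each product has modulus at most $(4\ell^2)^d$. Since $(8D\ell^2)^d=n^{o(1)}$, we obtain
$$|\Phi(x)|\le n^{-0.3+o(1)}\qquad(\|x-z\|_\infty\le3w\ell^2).$$
By Cauchy's estimate again, every partial derivative of $\Phi$ has modulus at most $n^{-1.1+o(1)}$ where $\|x-z\|_\infty\le2w\ell^2$.

This last region contains all points within $w$ of $\bar x^k$ whenever $|k-k_0|\le w$. Indeed, $\|z-\bar x^{k_0}\|_\infty\le dDw+1$ and $\|\bar x^k-\bar x^{k_0}\|_1\le3Dw$. Together with~(\ref{ent}), this proves the assertion for these $k$. It takes only $O(n^{0.2})$ choices of $k_0$ to cover all $k$, and each fails with probability at most $n^{-0.4+o(1)}$.
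\end{proof}

\section{Log-Concavity}

We now compare any three consecutive $a_j$ with the numbers $B_j(\tau)$, for one suitable value of $\tau$.

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
By Lemma~\ref{exc}(ii) and Markov's inequality, with probability tending to $1$ there are at most $n^2e^{-cQ}B_j(q)$ exceptional proper partitions with $j$ blocks, for every $j\ge K-1$. Fix a $G$ which has this property and satisfies~(\ref{edges}) and Proposition~\ref{smooth}. The rest of the argument is deterministic.

Let $K\le k<n$ and $j\in\{k-1,k,k+1\}$. Let $U$ be the set of profiles with $\|x-\bar x^k\|_\infty\le2\ell^2\sqrt n$. It contains the profile of every partition with $j$ blocks that is not exceptional. Put
$$M_0=M(\bar x^k),\qquad\tau=qe^{-R'(M_0)},\qquad\kappa=e^{M_0R'(M_0)-R(M_0)}.$$
By~(\ref{edges}) we have $|R'(M_0)|\le n^{-1+o(1)}$, so $\tau$ is admissible. Define
$$g(x)=\phi(x)\exp\left(-\frac{\gamma(M(x)-M_0)^2}{2N}\right)$$
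for $x\in U$, and $g(x)=0$ otherwise. Because $R$ is quadratic, $\psi(x)=\kappa\tau^{M(x)}g(x)$ on $U$. So the number of proper partitions with $j$ blocks and profile in $U$ is exactly $\kappa B_j(\tau)\bbE_j^\tau g$.

This number is at least $e^{-o(Q)}B_j(q)$. To see why, note that $\bbP_j^q(U)=1-o(1)$, and that on $U$ we have $\phi=1+o(1)$ and $|R(M)|=o(Q)$. The last estimate comes from~(\ref{Rbd}); when $r=2$ we also use Lemma~\ref{exc}(iii), which gives $pM^2/N=O(ps^2)=o(Q)$. The exceptional partitions are therefore negligible, and
\begin{equation}\label{aj}
a_j=(1+O(n^{-3}))\,\kappa B_j(\tau)\,\bbE_j^\tau g.
\end{equation}

As in~(\ref{Rbd}), $|R'(M_0)M(x)|=O(\ell^{1.1})$ for every profile $x$. So the density of $\bbP_j^\tau$ with respect to $\bbP_j^q$ is at most $\exp(O(\ell^{1.1}))$. By Lemma~\ref{exc}(i) it follows that $\bbP_j^\tau(U)=1-O(n^{-3})$.

On $U$ we have $|M-M_0|\le n^{1/2+o(1)}$. Hence Proposition~\ref{smooth} gives $g=1+o(1)$ on $U$, and
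$$|g(x)-g(x')|=O(n^{-1.05})\,\|x-x'\|_1\qquad(x,x'\in U).$$
Applying the coupling~(\ref{coup}) with $j=k-1$ and $j=k$, we find
$$|\bbE_{j+1}^\tau g-\bbE_j^\tau g|=O(Dn^{-1.05})=o(1/n).$$
Since these expectations are $1+o(1)$, equation~(\ref{aj}) shows that the $a_j$ are positive and that
\begin{equation}\label{ratio}
\frac{a_{j+1}}{a_j}=(1+o(1/n))\,\frac{B_{j+1}(\tau)}{B_j(\tau)}\qquad(j=k-1,k).
\end{equation}
The same $\tau$ appears in both ratios. So~(\ref{lc}) gives
$$\frac{a_{k-1}a_{k+1}}{a_k^2}\le(1+o(1/n))\frac k{k+1}\le1-\frac1{2k},$$
which is (b).

For (c), observe that $B_j(\tau)/B_j(q)=\bbE_j^q(\tau/q)^M$. Under the coupling~(\ref{coup}), $M$ changes by at most $3D^{r+1}$. Thus replacing $\tau$ by $q$ in~(\ref{ratio}) changes the right side by a factor $1+O(n^{-1+o(1)})$. Also $\bbE a_j=(1+O(n^{-3}))B_j(q)$ by Lemma~\ref{exc}(ii). This proves (c).

By (a) and (b), the nonzero $a_k$ increase strictly up to $k=K+1$, and from there on the successive ratios decrease strictly. So the sequence is unimodal and attains its maximum at most twice. Finally, Lemma~\ref{conv}(i) with $E=n$ shows that $\bbE a_{k+1}/\bbE a_k$ is multiplied by at most $1-1/n$ at each step. It exceeds $1$ at $k=K$ by (a) and (c). So by (c) the two sequences of ratios cross $1$ within $n^{o(1)}$ steps of each other.
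\end{proof}

Theorem~\ref{main} does not settle Read's problem for every graph. It also leaves open the range $p\to1$, where the bound~(\ref{crude}) eventually fails, and the question of log-concavity between the chromatic number and $K$.

Blass and Sagan~\cite{BS} also proved that an arrangement embedded in the Weyl arrangement of type $B_n$ has nonnegative coefficients in the basis $(t-1)(t-3)\cdots(t-2k+1)$. These coefficients count signed partitions with one additional block, on which the coordinates vanish. It would be interesting to know whether they are always unimodal.

\end{document}
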